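\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sC}{\mathsf C}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{\textsc{Cut trees, their alignment,\\ and the information needed for reconstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

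\begin{document}
\maketitle

\begin{abstract}
Broutin, He and Wang have shown that an inhomogeneous continuum random tree (ICRT) can be rebuilt from its cut tree, once the latter is decorated with points called traces. We prove the converse for all values of the parameters: the cut tree and the isometry class of the initial tree determine the traces, which are therefore exactly the missing information. We also find the conditional law of the traces given several independent cut trees of the same tree, when no correspondence between them is provided. It follows that the Brownian CRT is almost surely determined by two undecorated cut trees, and that no other ICRT is determined by finitely many.
\end{abstract}

\section{Introduction}

This paper is about what the pruning of a random real tree reveals of that tree. A \emph{real tree} is a complete metric space in which any two points $x,y$ are the ends of exactly one arc $\llb x,y\rrb$, this arc being a geodesic. The basic random example is the Brownian continuum random tree (CRT). When Poissonian cuts fall on its skeleton, it breaks into ever smaller fragments. Bertoin and Miermont \cite{BeMi} encoded the genealogy and the masses of these fragments in a second real tree, the \emph{cut tree}, and proved that it is again a Brownian CRT.

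The cut tree does not record where the fragments were attached to each other. The reconstruction problem is to undo the transformation, and to decide what extra information this requires. For the Brownian CRT, Broutin and Wang \cite{BrWa} inverted it in distribution. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} inverted it almost surely for stable trees, using extra data called routings. Kortchemski and Th\'evenin \cite{KT} related these routings to Bertoin's construction of the additive coalescent.

The closest work to ours is that of Broutin, He and Wang \cite{BHW}. They consider the \emph{inhomogeneous continuum random trees} (ICRT) of Aldous and Pitman \cite{AP00}, whose parameters $\beta\ge0$ and $\bth=(\theta_1\ge\theta_2\ge\dots\ge0)$ satisfy
\begin{equation}\label{eq:par}
\|\bth\|^2:=\sum_i\theta_i^2<\infty,\qquad\text{and}\qquad \beta>0\ \text{ or }\ \Theta:=\sum_i\theta_i=\infty .
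\end{equation}
The Brownian CRT is the case $\bth=0$. Each $\theta_i>0$ creates a point of infinite degree, or \emph{hub}. The main theorem of \cite{BHW} rebuilds the tree from its cut tree and a countable family of points of the cut tree, the \emph{traces}.

These results say that certain data are sufficient. They leave open whether less would do; the question of the minimal additional information is raised in \cite[Section~4.3]{BM}. We answer it under the sole assumption \eqref{eq:par}.
\begin{itemize}
\item The traces are necessary as well as sufficient: any data that allow one to rebuild the tree from its cut tree, even only up to isometry, reveal every trace (Theorem~\ref{thm:iff}).
\item A second, undecorated cut tree reveals all the traces at binary branch points. Given any number $n\ge2$ of cut trees, the other traces are independent, with explicit atomless laws (Theorem~\ref{thm:law}).
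\item Two undecorated cut trees determine the Brownian CRT. If there is a hub, no finite number is enough (Corollary~\ref{cor:two}).
\end{itemize}
The difficulty is that the trees are given as abstract spaces, so that nothing says which part of one comes from which part of another. We show that this correspondence can be recovered from the fluctuations of the small fragments. Correlated counts of small subtrees are a familiar tool for detecting correlation between discrete random graphs and trees \cite{GMS,MWXY}; our argument is in that spirit, but uses no result from those papers.

\medskip\noindent
\textbf{Plan of the paper.} Section~\ref{sec:pre} sets up the trees, the prunings and the traces, and lists the results that we quote. The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:icrt} draws some consequences of the line-breaking construction, Section~\ref{sec:align} shows how to align two cut trees, and Section~\ref{sec:proofs} completes the proofs.

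\section{ICRTs, prunings and cut trees}\label{sec:pre}

\subsection{The line-breaking construction}

Take a Poisson measure of intensity $\beta$ on $\{(u,v):0\le v\le u\}$ and, independently for each $i$, a Poisson process $\xi_{i,1}<\xi_{i,2}<\cdots$ of rate $\theta_i$. An atom $(u,v)$ gives a \emph{breakpoint} $u$ with \emph{joinpoint} $v$. Each $\xi_{i,j}$ with $j\ge2$ is a breakpoint with joinpoint $\xi_{i,1}$. Rank the breakpoints as $0=\eta_0<\eta_1<\cdots$. Starting from $[0,\eta_1]$, attach each segment $(\eta_k,\eta_{k+1}]$ to the joinpoint of $\eta_k$. The completion of the result is the ICRT $(\cT,d)$. Its hubs are the images $B_i$ of the points $\xi_{i,1}$, and its other branch points have degree three.

The empirical measures of the leaves $\eta_0,\eta_1,\dots$ converge to a probability measure $\mu$, which is atomless, has full support and is carried by the leaves. A \emph{sample} is a sequence of points that are i.i.d.\ with law $\mu$ given $\cT$. The trees spanned by the first points of a sample, with the labels of their hubs, have the same joint law as those spanned by $\eta_0,\eta_1,\dots$; see \cite[Proposition~5]{AP00} and \cite[Section~2.1]{BHW}. We write $[\cT]$ for the measure-preserving isometry class of $(\cT,d,\mu)$. It is a measurable function of the matrix of distances of a sample \cite{GPW}.

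Let $\ell$ be the length measure on $\cT$, and set
\[
\cL=\beta\ell+\sum_i\theta_i\delta_{B_i},\qquad \Psi(t)=\tfrac12\beta t^2+\sum_i(e^{-\theta_it}-1+\theta_it).
\]
By \cite[Proposition~1]{BHW}, the degree of $B_i$ in the tree spanned by $k$ sample points, divided by $\Psi^{-1}(k)$, tends to $\theta_i$ in probability. Thus $\theta_i$, called the \emph{local time} of $B_i$, and the measure $\cL$ can be read from $(\cT,d,\mu)$.

The measure $\cL$ is finite on arcs between sample points. It is positive on every \emph{proper} arc, meaning one that is not a single point. Indeed, if $\Theta=\infty$ then the Borel--Cantelli lemma puts some $\xi_{i,1}$ in each rational interval, so that every proper arc contains a hub.

\subsection{Several prunings of one tree}

Given $\cT$, let $\cP^1,\dots,\cP^n$ be independent Poisson measures of intensity $dt\otimes\cL$. An atom $(t,x)$ is a \emph{cut} at $x$ at time $t$. Let $\cP^a_t$ be the set of points cut by $\cP^a$ up to time $t$, and $\cP^*_t=\bigcup_a\cP^a_t$. Almost surely no two cuts are simultaneous, and a cut point which is not a hub has degree two and is cut by only one pruning. Define
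\[
\tau^a(u,v)=\inf\{t:\llb u,v\rrb\cap\cP^a_t\ne\varnothing\},\qquad F^a_t(u)=\{v:\tau^a(u,v)>t\}.
\]
The sets $F^a_t(u)$ are the \emph{fragments}, and $\tau^a(x):=\tau^a(x,x)$ is the time when $x$ is first cut. We have the ultrametric inequality $\tau^a(u,w)\ge\min(\tau^a(u,v),\tau^a(v,w))$.

The next lemma is proved in Section~\ref{sec:icrt}.

\begin{lem}\label{lem:free}
Let $(V_k)$ be a sample independent of the cuts given $\cT$. Almost surely, for all $t,\epsilon>0$:
\begin{itemize}
\item[(i)] every proper arc $J$ is joined to some $V_k$ by a closed arc of length less than $\epsilon$ that avoids $\cP_t^*$;
\item[(ii)] for every $k$, the set $\bigcap_aF^a_t(V_k)$ contains a proper arc and has positive mass.
\end{itemize}
\end{lem}

\subsection{Cut trees}

Each pruning $\cP^a$ is given its own independent sample $(V^a_i)_{i\ge1}$, and $\cV$ denotes the union of these $n$ samples. Write $\tau^a_{ij}=\tau^a(V^a_i,V^a_j)$. For $i\neq j$, let $x^a_{ij}$ be the point of $\llb V^a_i,V^a_j\rrb$ that is cut at that time. \emph{We omit the index $a$ when $a=1$.}

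The cut tree $(\cC,\delta)$ is the completion of $\N\cup\{0\}$, rooted at $0$, for the metric
\begin{equation}\label{eq:delta}
\delta(0,i)=\int_0^\infty\mu(F_t(V_i))\,dt,\qquad
\delta(i,j)=\int_{\tau_{ij}}^\infty\big\{\mu(F_t(V_i))+\mu(F_t(V_j))\big\}\,dt .
\end{equation}
It carries a probability measure $\nu$. Its rooted isometry class $[\cC]$ depends only on $\cT$ and $\cP$, and given these the points of $\N$ are i.i.d.\ with law $\nu$ \cite[Section~2.4]{BHW}. The branch points of $\cC$ are the most recent common ancestors $i\wedge j$. The subtrees above $i\wedge j$ correspond to the fragments created by the cut at $x_{ij}$, and have the same masses. We use two more known facts.
\begin{itemize}
\item[(C1)] $(\cC,\delta,\nu)$ has the law of $(\cT,d,\mu)$ \cite[Theorem~3.5]{BW}.
\item[(C2)] The injection $i\wedge j\mapsto x_{ij}$ sends binary branch points to points of degree two, and sends hubs to hubs with the same local time \cite[Proposition~4]{BHW}.
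\end{itemize}
Only finitely many hubs share a given local time, so the map in (C2) is a bijection between the two sets of hubs.

Let $\sC=(\delta(i,j))_{i,j\ge0}$. This matrix is equivalent to $(\tau_{ij})$. In one direction, the masses in \eqref{eq:delta} are limiting frequencies. In the other, a change of variable in \eqref{eq:delta} gives, as in \cite[Theorem~16]{ADG},
\begin{equation}\label{eq:time}
\tau_{ij}=\tau(i\wedge j),\qquad\text{where}\quad \tau(b):=\int_{\llb0,b\rrb}\frac{\ell_{\cC}(dx)}{\nu(\cC_x)} .
\end{equation}
Here $\ell_\cC$ is the length measure of $\cC$ and $\cC_x$ is the subtree above $x$.

Define $\cC^a$ and $\sC^a$ in the same way for each $a$, and set
\[
\cO_n=\sigma(\sC^1,\dots,\sC^n).
\]
All $\sigma$-fields are completed. Because different prunings use different samples, $\cO_n$ is generated by $[\cC^1],\dots,[\cC^n]$ and by independent sampling within each of these trees. The samples serve only to name their parts. In particular,
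\begin{equation}\label{eq:bare}
\text{$[\cT]$ has the same conditional law given $\cO_n$ as given $([\cC^1],\dots,[\cC^n])$.}
\end{equation}

\subsection{Traces and routings}\label{sec:traces}

A \emph{port} is a pair $y=(x,S)$, where $x$ is a cut point and $S$ is a component of $\cT\setminus\{x\}$. We treat it as a point of $S$ infinitely close to $x$: an arc that starts at $y$ contains $x$, unless it runs into $S$. For instance, the arc from $y$ to $v$ is $\rrb x,v\rrb$ if $v\in S$, and $\llb x,v\rrb$ otherwise. This extends $\tau^a$ and $F^a_t$ to ports, and the ultrametric inequality remains true.

Only finitely many cuts fall on $\llb V_k,V_l\rrb$ by a given time. Hence, by Lemma~\ref{lem:free}(i), $\sup_k\tau^a(p,V^a_k)=\infty$ whenever $p$ is a port or a point of $\cV$. For two such $p,p'$, it follows that
\begin{equation}\label{eq:supmin}
\tau^a(p,p')=\sup_k\min\big(\tau^a(p,V^a_k),\tau^a(p',V^a_k)\big).
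\end{equation}

Let $y_{ij}$ be the port at $x_{ij}$ on the side of $V_i$. Note that $y_{ij}=y_{kl}$ if and only if $\tau_{ij}=\tau_{kl}<\tau_{ik}$, so there is one such port for each subtree above a branch point of $\cC$. Set
\[
w_{ij}=\big(\tau(y_{ij},V_k)\big)_{k\ge1},\qquad \cW=(w_{ij})_{i\ne j}.
\]
In \cite[Section~6]{BHW}, the trace of $y_{ij}$ is the point $\sigma\in\cC$ whose distances to $\N$ are given by \eqref{eq:delta}, with $y_{ij}$ in the place of a sample point. Given $\sC$, the vector $w_{ij}$ determines $\sigma$. Conversely, $w_{ij}(k)=\tau(\sigma\wedge k)$. We therefore call $w_{ij}$ itself the \emph{trace}.

The \emph{routing} of $(i,j)$, due to \cite{ADG,BHW}, reads as follows in these terms. Start with the pair $(V_i,V_j)$. Given a pair $(p,p')$, compute $\tau(p,p')$ by \eqref{eq:supmin}, and take the least $k,l$ such that $\tau(p,V_k)$ and $\tau(p',V_l)$ exceed it. The first cut between $p$ and $p'$ is then at $x_{kl}$. Record $k\wedge l$, and continue with both pairs $(p,y_{kl})$ and $(y_{lk},p')$. The set $\mathcal B(i,j)$ of recorded branch points depends only on $(\sC,\cW)$. Every cut point of $\llb V_i,V_j\rrb$ is reached exactly once, since only finitely many cuts on this arc precede it. Thus
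\begin{equation}\label{eq:route}
\#\{b\in\mathcal B(i,j):\tau(b)\le t\}=\#\big(\cP_t\cap\llb V_i,V_j\rrb\big).
\end{equation}

\section{Main results on the information needed for reconstruction}\label{sec:main}

\subsection{Reconstruction from one cut tree}

\begin{thm}[The traces are necessary and sufficient]\label{thm:iff}
Under \eqref{eq:par},
\begin{equation}\label{eq:iff}
\sigma(\sC,\cW)=\sigma\big(\sC,(d(V_i,V_j))_{i,j\ge1}\big)=\sigma(\sC,[\cT]).
\end{equation}
Hence, for any random variable $Z$, the class $[\cT]$ is a function of $(\sC,Z)$ if and only if $\cW$ is. Moreover, almost surely, for all $i\ne j$,
\begin{equation}\label{eq:formula}
d(V_i,V_j)=\lim_{t\to\infty}\frac{\#\{b\in\mathcal B(i,j):\tau(b)\le t\}}{\Psi'(t)} .
\end{equation}
\end{thm}

That the first $\sigma$-field in \eqref{eq:iff} contains the other two is the result of \cite{BHW}. It is obtained there by counting hubs along a subsequence of thresholds when $\Theta=\infty$, and by counting binary branch points when $\beta>0$. Formula \eqref{eq:formula} is a simple variant that needs no subsequence and covers both cases. The substance of Theorem~\ref{thm:iff} is the reverse inclusion.

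\subsection{Reconstruction from several cut trees}

When $x_{ij}$ is a hub, define
\[
I_{ij}=\big\{v\in\cT:\ \tau^a(y_{ij},v)>\tau^a(x_{ij})\text{ for all }a\le n\big\}.
\]
This is the intersection of the $n$ fragments that contain the port $y_{ij}$ just after the hub is cut. It has positive mass by Lemma~\ref{lem:free}. Let $Q_{ij}$ be the image of $\mu(\,\cdot\mid I_{ij})$ under the map $v\mapsto w(v):=(\tau(v,V_k))_{k\ge1}$.

\begin{thm}[The traces given $n$ cut trees]\label{thm:law}
Assume \eqref{eq:par} and let $n\ge2$. Given $\cO_n$, the traces of distinct ports are independent, and:
\begin{itemize}
\item[(i)] if $i\wedge j$ is a binary branch point, then $w_{ij}$ is deterministic, and is a function of $(\sC^1,\sC^2)$;
\item[(ii)] if $i\wedge j$ is a hub, then $w_{ij}$ has law $Q_{ij}$, which is $\cO_n$-measurable and atomless.
\end{itemize}
\end{thm}

By Theorem~\ref{thm:iff}, this describes the conditional law of $\cT$ completely. It also shows that, once two cut trees are known, the missing information consists exactly of the traces at the hubs.

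\begin{cor}[Reconstruction without traces]\label{cor:two}
If $\bth=0$, then $[\cT]$ is almost surely a measurable function of $([\cC^1],[\cC^2])$. If $\bth\ne0$, then for every $n\ge 2$ the conditional law of $[\cT]$ given $([\cC^1],\dots,[\cC^n])$ is almost surely atomless.
\end{cor}

The number two is optimal. Indeed, given one cut tree, each trace has the law $\nu$ conditioned on its subtree \cite[Proposition~6]{BHW}, so $[\cT]$ is not determined, by Theorem~\ref{thm:iff}.

All three statements rest on the following one, which says that the points sampled in one cut tree can be located in any other.

\begin{prop}[Alignment]\label{prop:align}
Under \eqref{eq:par}, the times $\tau^a(u,v)$, for $a\le n$ and $u,v\in\cV$, are $\cO_n$-measurable.
\end{prop}

\subsection{Discussion}\label{sec:disc}

\textbf{A formula for the Brownian CRT.} Let $\bth=0$ and $n=2$. Let $\Gamma_t$ be the bipartite graph whose vertices are the fragments $F^1_t(u)$ and $F^2_t(u)$, $u\in\cV$, with an edge between $F^1_t(u)$ and $F^2_t(u)$ for each $u$. By Proposition~\ref{prop:align}, this graph is $\cO_2$-measurable. We show in Section~\ref{sec:cor} that, almost surely,
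\begin{equation}\label{eq:graph}
d(V_i,V_j)=\lim_{t\to\infty,\ t\in\N}\frac1{\beta t}\operatorname{dist}_{\Gamma_t}\big(F^1_t(V_i),F^1_t(V_j)\big).
\end{equation}
When $\Theta<\infty$, our alignment goes through a weak limit in $L^2$, and we give no rate of convergence.

\medskip\noindent
\textbf{Stable and L\'evy trees.} Equalities of $\sigma$-fields and conditional laws pass, by conditioning, to any mixture of ICRTs whose parameters can be read from the cut tree. Wang \cite{Wang} proved that the stable trees of index in $(1,2)$ are mixtures with $\beta=0$, the sequence $\bth$ being that of the local times. So \eqref{eq:iff} and Theorem~\ref{thm:law} hold for them, and no finite number of cut trees determines such a tree. We do not treat general L\'evy trees.

\section{Further properties of the line-breaking construction}\label{sec:icrt}

\subsection{Uncut branches: Proof of Lemma~\ref{lem:free}}

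By monotonicity we may fix $t$ and $\epsilon$. We take $\eta_0,\eta_1,\dots$ as the sample, and reveal the cuts along the half-line together with the tree. At position $x$, breakpoints arrive at rate
\[
A(x)=\beta x+\sum_i\theta_i\one_{\{\xi_{i,1}\le x\}},
\]
which tends to infinity by \eqref{eq:par}. Points of $\cP_t^*$ arrive at rate at most $c=nt(\beta+\|\bth\|^2)$, because the hub $B_i$ appears at rate at most $\theta_i$ and is cut with probability at most $nt\theta_i$.

Fix rationals $p<q$. Beyond $q$, breakpoints with joinpoint in $(p,q]$ arrive at rate $A(q)-A(p)>0$, so there are infinitely many. Given the past at such a breakpoint $\eta$, the next segment has mean length at most $1/A(\eta)$. The conditional probability that it has length at least $\epsilon$ or meets $\cP^*_t$ is thus at most $(\epsilon^{-1}+c)/A(\eta)$, which tends to $0$. Hence, almost surely, infinitely many short uncut segments are attached to $(p,q]$. Every proper arc contains the image of a rational interval that avoids $\cP^*_t$, and (i) follows.

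The point $V_k$ is an end of a proper arc that avoids $\cP^*_t$. By (i), applied to a subarc away from $V_k$, the set $\bigcap_aF^a_t(V_k)$ contains another sample point. This set is determined by $\cT$, the cuts and $V_k$, so it would contain none if it were $\mu$-null. This proves (ii). \qed

\subsection{The law of a spanning tree}

Let $R$ be the tree spanned by $k\ge2$ sample points, and let $L$ be its total length. Its \emph{shape} $G$ is a combinatorial tree with $k$ labelled leaves. The internal vertices are the branch points of $R$: some hubs $B_i$, which carry their label $i$ and have degree $d_i\ge3$, and a number $m$ of unlabelled vertices of degree three. Let $(\ell_e)$ be the edge lengths. For a hub $B_j$ that is not a vertex, put $z_j=B_j$ if $B_j\in R$, and $z_j=\dagger$ otherwise. The following is a form of the density formula of Aldous and Pitman \cite{AP99}.

\begin{lem}\label{lem:dens}
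On each shape $G$, the law of $((\ell_e),(z_j))$ is
\begin{equation}\label{eq:dens}
\cL(R)\,\beta^me^{-\beta L^2/2}\prod_{i\in G}\theta_i^{d_i-1}e^{-\theta_iL}\ \prod_e d\ell_e\ \bigotimes_{j\notin G}e^{-\theta_jL}\big(\delta_\dagger+\theta_j\ell|_R\big)(dz_j).
\end{equation}
\end{lem}

\begin{proof}
Unroll $R$ onto $[0,L]$, where $L=\eta_{k-1}$, following the order of the leaves. The breakpoints and joinpoints are then the partial sums of the $\ell_e$, taken in an order fixed by $G$. This change of variables has Jacobian one. On $[0,L)$, the planar Poisson measure has $m$ atoms and the $i$-th process has $d_i-1$ points for $i\in G$. For $j\notin G$, the $j$-th process has no point, or one point at $z_j$. The Poisson densities of these configurations give all the factors but the first, and $\cL(R)=A(L)$ is the rate of a breakpoint at $L$.
\end{proof}

If $\Theta<\infty$, then $R$ contains finitely many hubs, and we may count those of degree two as labelled vertices too. With this convention, and with $H$ the set of labels in $G$, the density of the edge lengths is
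\begin{equation}\label{eq:dens2}
\Big(\beta L+\sum_{i\in H}\theta_i\Big)e^{-\beta L^2/2-\Theta L}\,\beta^m\prod_{i\in H}\theta_i^{d_i-1}.
\end{equation}

\subsection{Counting cuts: Proof of \eqref{eq:formula}}

By \eqref{eq:route}, it suffices to count the points of $\cP_t$ on the first segment $[0,\eta_1]$. Let $N_t(x)$ be the number of points of $[0,x]$ whose image is first cut by time $t$. It is the sum of a Poisson variable of mean $\beta tx$ and of independent Bernoulli variables of means $(1-e^{-\theta_ix})(1-e^{-\theta_it})$. Hence
\[
0\le x\Psi'(t)-\E N_t(x)\le\tfrac12x^2\|\bth\|^2,\qquad\operatorname{Var}N_t(x)\le x\Psi'(t).
\]
The function $\Psi'$ increases continuously from $0$ to $\infty$. Choose $t_k$ with $\Psi'(t_k)=k^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, $N_{t_k}(x)/k^2\to x$ almost surely for all rational $x$. Monotonicity in $t$ and $x$ gives $N_t(x)/\Psi'(t)\to x$ for all $x$ simultaneously, and in particular for $x=\eta_1$. \qed

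\section{Aligning two cut trees: Proof of Proposition~\ref{prop:align}}\label{sec:align}

\subsection{Strategy of the proof}\label{sec:strategy}

By symmetry and \eqref{eq:supmin}, it is enough to take $n=2$ and to determine $\tau^1(V^1_i,V^2_j)$. For rational $s,r>0$, consider the set
\begin{equation}\label{eq:inter}
F^1_s(V^1_i)\cap F^2_r(V^2_j).
\end{equation}
If $\tau^1(V^1_i,V^2_j)>s$, then for every $r$ this set has positive mass and contains a proper arc, by Lemma~\ref{lem:free}(ii). Otherwise, some $x\in\cP^1_s$ separates $V^2_j$ from $F^1_s(V^1_i)$. The set \eqref{eq:inter} is then empty as soon as $r\ge\tau^2(x,V^2_j)$, and this time is finite.

It therefore suffices to compute from $\cO_2$ the mass of \eqref{eq:inter} or, when $\Theta=\infty$, to decide whether it contains a hub. We do the second thing in Section~\ref{sec:hubs}, and the first, when $\Theta<\infty$, in Section~\ref{sec:fluct}.

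\subsection{Recognising a hub}\label{sec:hubs}

Local times do not identify the hubs when $\bth$ has ties. The masses of the subtrees around a hub do.

\begin{lem}\label{lem:hub}
Under \eqref{eq:par}, the events $\{x^1_{kl}=x^2_{k'l'}\}$ belong to $\cO_2$.
\end{lem}

\begin{proof}
Only a hub can be cut by both prunings, so by (C2) the task is to match the hubs of $\cC^1$ with those of $\cC^2$. Let $b_i^a$ be the hub of $\cC^a$ that corresponds to $B_i$. Let $N_i(\epsilon)$ and $N^a_i(\epsilon)$ be the numbers of components of mass greater than $\epsilon$ in $\cT\setminus\{B_i\}$ and in $\cC^a\setminus\{b^a_i\}$. Both are at most $1/\epsilon$.

The fragments created at $B_i$ lie in distinct components of $\cT\setminus\{B_i\}$. Allowing for the component of the root of $\cC^a$, we get $N^a_i(\epsilon)\le N_i(\epsilon)+1$. Let $D$ be the finite set of the $j$ with $\theta_j=\theta_i$. By (C1) and (C2), the sums $\sum_{j\in D}N_j(\epsilon)$ and $\sum_{j\in D}N_j^a(\epsilon)$ have the same law. So the nonnegative variables $N_j(\epsilon)+1-N_j^a(\epsilon)$, $j\in D$, have expectations that add up to $\#D$. Consequently
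\begin{equation}\label{eq:same}
\sup_{\epsilon>0}\E|N_i^a(\epsilon)-N_i(\epsilon)|\le\#D+1 .
\end{equation}

Now let $B_i\ne B_j$, and let $\zeta=\max(\xi_{i,1},\xi_{j,1})$. After $\zeta$, the $i$-th and $j$-th Poisson processes are obtained by giving i.i.d.\ colours to the points of their union. Each of these points starts a segment which, with its descendants, forms a component of $\cT\setminus\{B_i\}$ or of $\cT\setminus\{B_j\}$, according to its colour. This component contains neither hub, so the set of leaves $\eta_k$ in it does not depend on the colours. Neither does its mass, which is positive. Only finitely many components at $B_i$ and $B_j$ are not of this kind. Hence, up to an error bounded uniformly in $\epsilon$ by a finite random variable, $N_i(\epsilon)-N_j(\epsilon)$ is a sum of i.i.d.\ nondegenerate signs. The number of terms is independent of the signs and tends to infinity as $\epsilon\to0$. Together with \eqref{eq:same}, this shows that $|N^1_i(\epsilon)-N^2_j(\epsilon)|\to\infty$ in probability.

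Choose a deterministic sequence $\epsilon_k\to0$ along which this holds almost surely for all $i\ne j$. By \eqref{eq:same} and Fatou's lemma, almost surely,
\[
i=j\quad\Longleftrightarrow\quad\liminf_{k\to\infty}|N^1_i(\epsilon_k)-N^2_j(\epsilon_k)|<\infty .
\]
The condition on the right involves only $(\cC^1,b^1_i)$ and $(\cC^2,b_j^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:align} when $\Theta=\infty$]
The set \eqref{eq:inter} contains a hub if and only if there are $k\neq l$ and $k'\ne l'$ such that
\[
x^1_{kl}=x^2_{k'l'},\qquad\min(\tau^1_{ik},\tau^1_{kl})>s,\qquad\min(\tau^2_{jk'},\tau^2_{k'l'})>r .
\]
This event is in $\cO_2$ by Lemma~\ref{lem:hub}. Every proper arc contains a hub, so the reduction of Section~\ref{sec:strategy} applies.
\end{proof}

\subsection{Correlated fluctuations of the small fragments}\label{sec:fluct}

Assume now that $\Theta<\infty$, so that $\beta>0$. Replacing $(\beta,\bth)$ by $(c^2\beta,c\bth)$ divides distances by $c$ and multiplies $\cL$ by $c$. We may therefore take $\beta=1$.

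Write $F^1$ and $F^2$ for the two fragments in \eqref{eq:inter}. For $t\ge\max(s,r)$, let $M^a_t$ be the sum of the squared masses of the fragments of $\cP^a$ at time $t$ that are contained in $F^a$. This is a function of $\sC^a$. Set
\[
Y^a_t=t^3\sum_{\lambda=1}^3c_\lambda M^a_{\lambda t},\qquad(c_1,c_2,c_3)=(1,-16,27).
\]
The coefficients are chosen so that
\begin{equation}\label{eq:cancel}
\sum_\lambda c_\lambda\lambda^{-2}=\sum_\lambda c_\lambda\lambda^{-3}=0 .
\end{equation}
Informally, this removes the mean of $M^a_t$ and leaves its fluctuations, which are of order $t^{-3}$. Both prunings feel the same fine structure of $\cT$, so their fluctuations are correlated where $F^1$ and $F^2$ overlap.

\begin{lem}\label{lem:weak}
As $t\to\infty$, $Y^1_tY^2_t$ converges weakly in $L^2$ to $\frac{47}{900}\,\mu(F^1\cap F^2)$.
\end{lem}

The space $L^2(\cO_2)$ is a closed subspace of $L^2$, hence weakly closed. The lemma thus shows that $\mu(F^1\cap F^2)$ is $\cO_2$-measurable, which completes the proof of Proposition~\ref{prop:align}.

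\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $v_1,\dots,v_k$ be finitely many points of $\cV$, including $V^1_i$ and $V^2_j$. Let $E$ be a finite intersection of events $\{\tau^a(v_l,v_{l'})>u\}$ with deterministic times $u$. As $k$ varies, these events form a $\pi$-system, and all the variables in the lemma are measurable for the $\sigma$-field that it generates. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\limsup_{t\to\infty}\E[(Y^a_t)^4]<\infty\qquad\text{and}\qquad
\E[Y^1_tY^2_t\one_E]\to\tfrac{47}{900}\,\E[\mu(F^1\cap F^2)\one_E].
\end{equation}
Both expectations have the form $\E[\one_E\prod_{l=1}^NY_t^{a_l}]$, with $N=4$ or $N=2$.

Put $\gamma=2\Theta+1$. We call $s$, $r$ and the times in $E$ the \emph{fixed times}, and take $t$ larger than all of them and than $\gamma$. Constants $C$ may depend on $k$, $N$, $\bth$ and the fixed times, but on nothing else.

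\medskip\noindent
\textbf{Step 1: a product formula.} Sample $2N$ further points $P_l,P'_l$. Then
\begin{equation}\label{eq:expand}
\E\Big[\one_E\prod_lY_t^{a_l}\Big]=t^{3N}\!\!\sum_{\lambda_1,\dots,\lambda_N}\prod_lc_{\lambda_l}\cdot
\bP\Big(E\cap\bigcap_l\{P_l\in F^{a_l},\ \tau^{a_l}(P_l,P_l')>\lambda_lt\}\Big).
\end{equation}
Consider the tree spanned by all $k+2N$ points, and its shape $G$ in the sense of \eqref{eq:dens2}. The event on the right requires each edge $e$ to be free of cuts of $\cP^1$ up to some time, and free of cuts of $\cP^2$ up to some time. Let $s_e\ge0$ be the sum of these two times, and define $s_v$ likewise for each hub $v$ of $G$. Given the tree, the event has probability $\exp(-\sum_es_e\ell_e-\sum_vs_v\theta_v)$.

The functions $L\mapsto L^je^{-L^2/2+(\gamma-\Theta)L}$, $j=0,1$, belong to the Schwartz class on $\R$. By Fourier inversion there are Schwartz functions $\kappa_0,\kappa_1$ such that, with $z=\gamma+\mathrm i\omega$,
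\[
\Big(L+\sum_{v\in H}\theta_v\Big)e^{-L^2/2-\Theta L}=\int_\R e^{-zL}\kappa_H(\omega)\,d\omega,\qquad\kappa_H=\kappa_1+\kappa_0\sum_{v\in H}\theta_v .
\]
Note that $|\kappa_H|\le|\kappa_1|+\Theta|\kappa_0|$. Integrating \eqref{eq:dens2} over the edge lengths, we find that the probability in \eqref{eq:expand} equals
\begin{equation}\label{eq:prod}
\sum_G\int_\R\kappa_H(\omega)\,d\omega\ \prod_e\frac1{z+s_e}\prod_{v\in H}\theta_v^{d_v-1}e^{-s_v\theta_v}.
\end{equation}

\medskip\noindent
\textbf{Step 2: clusters.} Call \emph{clusters} the connected components of the union of the paths $\llb P_l,P'_l\rrb$ in $G$. Outside the clusters, $s_e$ and $s_v$ depend neither on $t$ nor on the $\lambda_l$. Inside a cluster they are at least $t$, and involve only the $\lambda_l$ of the pairs in that cluster. For fixed $G$ and $z$, the sum over the $\lambda_l$ therefore factorises. A cluster $K$ that contains $p$ pairs contributes
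\[
\Phi_K=t^{3p}\sum_{(\lambda_l)_{l\in K}}\ \prod_{l\in K}c_{\lambda_l}\prod_{e\in K}\frac1{z+s_e}\prod_{v\in K\cap H}\theta_v^{d_v-1}e^{-s_v\theta_v}.
\]

Suppose that $K$ contains $h$ hubs and $m$ unlabelled vertices, and that $q$ edges of $G$ leave it. We have $q\ge1$ because $v_1\notin K$. The tree $K$ has $2p+m+h-1$ edges, and summing the degrees in $G$ of its vertices gives
\[
m+\sum_{v\in K\cap H}(d_v-2)=2p+q-2 .
\]
Moreover $\theta^{d-1}e^{-t\theta}\le C_d\,t^{2-d}\theta e^{-t\theta/2}$, with $C_2=1$. The number of vertices of degree at least three, and their degrees, are bounded by $k+2N$. Since $|z+s_e|\ge t$ in $K$, we obtain
\begin{equation}\label{eq:power}
|\Phi_K|\le C\,t^{3-p-q-h}\prod_{v\in K\cap H}\theta_ve^{-t\theta_v/2}.
\end{equation}
There are four cases.

(a) If $h\ge1$, the power of $t$ is at most $t^{1-h}\le\gamma^{1-h}$. So $|\Phi_K|\le C\prod_{v\in K\cap H}(\theta_v/\gamma)$, and $\Phi_K\to0$ because of the exponentials.

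(b) If $h=0$ and $p+q\ge4$, then $|\Phi_K|\le C/t$.

(c) If $h=0$, $p=1$ and $q\in\{1,2\}$, then $K$ is a path with $q+1$ edges. On it $s_e=\lambda t+u_e$, where $u_e$ is zero or a fixed time coming from the other pruning. Hence
\[
\Phi_K=t^{2-q}\sum_\lambda c_\lambda\lambda^{-q-1}\varphi\Big(\frac1{\lambda t}\Big),\qquad\varphi(x)=\prod_{e\in K}\frac1{1+x(z+u_e)} .
\]
As $\operatorname{Re}(z+u_e)>0$, we have $|\varphi'|\le C|z|$ and $|\varphi''|\le C|z|^2$ on $[0,\infty)$. Expand $\varphi$ at $0$, to first order if $q=1$ and to order zero if $q=2$. The polynomial terms vanish by \eqref{eq:cancel}, which leaves $|\Phi_K|\le C|z|^2/t$.

(d) If $h=0$, $p=2$ and $q=1$, then $|\Phi_K|\le C$.

\medskip\noindent
\textbf{Step 3: domination.} Root $G$ at $v_1$. To each hub outside the clusters, associate the edge that leads from it towards the root. These edges are distinct and lie outside the clusters, and every edge satisfies $|z+s_e|\ge\gamma\ge1$. With Step~2, this bounds the integrand attached to $G$, after summation over the $\lambda_l$, by
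\[
C\,(|\kappa_0(\omega)|+|\kappa_1(\omega)|)\,|z|^{2N}\prod_{v\in H}\frac{\theta_v}{\gamma}.
\]
This is integrable in $\omega$, and it is also summable in $G$. Indeed, there are finitely many shapes without vertices of degree two, up to the labels of their hubs, and the sum over these labels converges since $\Theta<\infty$. Inserting $j$ hubs of degree two in a shape with $g$ edges costs a total factor of at most $\binom{g+j-1}{j}(\Theta/\gamma)^j$, which is summable in $j$. Taking $N=4$ gives the first half of \eqref{eq:goal}.

\medskip\noindent
\textbf{Step 4: the limit.} Let $N=2$, $a_1=1$ and $a_2=2$. By dominated convergence, only the shapes in which the two pairs form a single cluster $K$ of type (d) contribute to the limit.

There are two binary trees on the leaves $P_1,P_1',P_2,P_2'$ in which the two paths meet. In each, two edges lie only on the first path, two lie only on the second, and one lies on both. On these edges, $s_e/t$ tends to $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2$ respectively. The edge that leaves $K$ splits one of the five edges in two. So there are ten possible clusters, and the sum of their $\Phi_K$ tends to
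\begin{align*}
c_*&=\sum_{\lambda_1,\lambda_2}\frac{2c_{\lambda_1}c_{\lambda_2}}{\lambda_1^2\lambda_2^2(\lambda_1+\lambda_2)}\Big(\frac2{\lambda_1}+\frac2{\lambda_2}+\frac1{\lambda_1+\lambda_2}\Big)\\
&=4\Big(\sum_\lambda\frac{c_\lambda}{\lambda^3}\Big)^2+2\sum_{\lambda_1,\lambda_2}\frac{c_{\lambda_1}c_{\lambda_2}}{\lambda_1^2\lambda_2^2(\lambda_1+\lambda_2)^2}
=2\int_0^\infty u\,(e^{-u}-4e^{-2u}+3e^{-3u})^2\,du=\frac{47}{900}.
\end{align*}

Now contract $K$ to a leaf $X$. This gives a shape on $v_1,\dots,v_k,X$ with the same hubs, and each such shape arises once for each of the ten clusters. The values of $s_e$ and $s_v$ outside $K$ are those imposed on the contracted shape by the event $E\cap\{X\in F^1\cap F^2\}$. Formula \eqref{eq:prod}, applied to this event with $X$ a new sample point, identifies the limit as $c_*\,\bP(E\cap\{X\in F^1\cap F^2\})$. This is the second half of \eqref{eq:goal}.
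\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Locating a port}

Fix $i\ne j$ and $k$, and write $x=x_{ij}$ and $s=\tau_{ij}$. If $\tau_{ik}\le s$, then $w_{ij}(k)=\tau_{ik}$ by the ultrametric inequality. If $\tau_{ik}>s$, then $w_{ij}(k)>s$, and the next lemma finds its value.

\begin{lem}\label{lem:port}
Suppose that $\tau_{ik}>s$ and $t\ge s$. Let $u$ and $v$ range over the points of the second sample that lie in $F^1_t(V_k)$ and in $F^1_s(V_j)$ respectively. Then
\[
w_{ij}(k)>t\iff\inf_{u,v}d(u,v)=0 .
\]
If $x$ is not a hub, this is also equivalent to $\sup_{u,v}\tau^2(u,v)=\infty$.
\end{lem}

\begin{proof}
The two fragments lie in different components of $\cT\setminus\{x\}$. If $w_{ij}(k)\le t$, then some point $x'\in\cP^1_t$ lies on $\rrb x,V_k\rrb$, and every arc $\llb u,v\rrb$ contains $\llb x',x\rrb$. Hence $d(u,v)\ge d(x',x)>0$ and $\tau^2(u,v)\le\tau^2(x',x)<\infty$.

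If $w_{ij}(k)>t$, then the two fragments contain $\rrb x,V_k\rrb$ and $\rrb x,V_j\rrb$ respectively. For any $r\ge t$, short enough initial parts of these two arcs avoid $\cP^*_r$. Applying Lemma~\ref{lem:free}(i) to them gives points $u,v$, as close to $x$ as we wish, such that $\llb u,v\rrb\setminus\{x\}$ avoids $\cP^*_r$. If $x$ is not a hub, then $\cP^2$ never cuts it, and so $\tau^2(u,v)>r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

Formula \eqref{eq:formula} was proved in Section~\ref{sec:icrt}. It shows that the first $\sigma$-field in \eqref{eq:iff} contains the second, and the second contains the third. It remains to show that $\cW$ is a function of $(\sC,[\cT])$.

The idea is that whoever knows $[\cT]$ can simulate a second pruning. Enlarge the probability space so that $n=2$, and let
\[
\mathsf D=\big(d(V^2_k,V^2_l),\ \tau^2_{kl}\big)_{k,l\ge1}.
\]
The matrix $\sC^2$ is a function of $\mathsf D$. By Proposition~\ref{prop:align}, the pair $(\sC,\mathsf D)$ tells which points of the second sample lie in each fragment $F^1_t(V_k)$, and it gives their mutual distances. By Lemma~\ref{lem:port}, $\cW$ is therefore a function of $(\sC,\mathsf D)$.

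Given $\cT$, the array $\mathsf D$ is independent of $(\sC,\cW)$. Its conditional law depends only on $[\cT]$, because $\cL$ can be read from $(\cT,d,\mu)$. Hence $\mathsf D$ and $\cW$ are independent given $(\sC,[\cT])$. For bounded measurable $f$, we conclude that
\[
f(\cW)=\E\big[f(\cW)\mid\sC,[\cT],\mathsf D\big]=\E\big[f(\cW)\mid\sC,[\cT]\big],
\]
as required. \qed

\subsection{Proof of Theorem~\ref{thm:law}}

If $i\wedge j$ is binary, then $x_{ij}$ is not a hub. Part (i) then follows from Proposition~\ref{prop:align} and the last assertion of Lemma~\ref{lem:port}. We turn to the case where $x_{ij}$ is a hub.

\medskip\noindent
\textbf{Step 1: $Q_{ij}$ is observable and atomless.} By Lemma~\ref{lem:hub}, for each $a\ge2$ we can choose $k_a,l_a$, as functions of $\cO_n$, such that $x^a_{k_al_a}=x_{ij}$. A point $u\in\cV$ belongs to $I_{ij}$ if and only if
\[
\tau^1(V_i,u)>\tau_{ij}\qquad\text{and}\qquad\tau^a(V^a_{k_a},u)\ge\tau^a_{k_al_a}\quad\text{for all }a\ge2 .
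\]
This event and the vector $w(u)$ are $\cO_n$-measurable by Proposition~\ref{prop:align}. By the law of large numbers along the second sample, so are $\mu(I_{ij})$ and $Q_{ij}$.

For $\mu\otimes\mu$-almost every $(u,v)$, we have $\tau(u,v)<\infty=\sup_k\tau(u,V_k)$. If $\tau(u,V_k)>\tau(u,v)$, then $\tau(v,V_k)=\tau(u,v)$, so that $w(u)\ne w(v)$. Thus $Q_{ij}$ has no atom.

\medskip\noindent
\textbf{Step 2: a measure-preserving move.} We use a regrafting similar to those that make up the shuffle of \cite{BrWa}. Fix a hub $B_h$, let $S$ be the component of $\cT\setminus\{B_h\}$ that contains $V_i$, and let $y=(B_h,S)$. Let $U$ be one more sample point. On the event $\{U\in S\}$, detach $S$ from $B_h$, glue it back by identifying $U$ with $B_h$, and rename as $U$ the end of $S$ that has been freed. The cuts, hubs and points of $\cV$ in $S$ move with it. This is an involution, and we claim that it preserves the law of the whole configuration on $\{U\in S\}$.

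Enumerate $\cV$, starting with $V_i$. Let $E_k$ be the event that $U\in S$ and that $B_h$ is a branch point of the tree spanned by the first $k$ points of $\cV$. These events are invariant under the move, and they increase to $\{U\in S\}$. On $E_k$, consider the tree $R$ spanned by $U$ and the first $k'\ge k$ points of $\cV$. The move acts bijectively on its shapes. It preserves the edge lengths, the degrees of all vertices, and the positions of the other hubs on the edges. So it preserves \eqref{eq:dens}. It also carries $\cL|_R$ to the corresponding measure on the new tree, and therefore preserves the conditional law of the cuts. Letting $k'$ and then $k$ tend to infinity proves the claim.

\medskip\noindent
\textbf{Step 3: the effect of the move.} Let $J=\,\rrb B_h,U\llb$. Let $E'$ be the event that $U\in S$ and that, for every $a$, no cut of $\cP^a$ falls on $J$ up to time $\tau^a(B_h)$. The move only reverses $J$, so $E'$ is invariant.

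The move alters an arc only if this arc joins $S$ to its complement. In that case the arc contains $B_h$ both before and after the move, and it changes only within $J$. On $E'$, the time and place of its first cut are then unchanged, in each pruning. Consequently, on $E'$:
\begin{itemize}
\item All the times $\tau^a(u,v)$ with $u,v\in\cV$, and all the points $x_{kl}$, are unchanged. In particular, the event $E=E'\cap\{x_{ij}=B_h\}=\{x_{ij}=B_h,\ U\in I_{ij}\}$ is invariant.
\item Each port $y_{kl}\ne y$ stays in place, and so keeps its trace. Indeed, either $\llb V_k,V_l\rrb$ is unaltered, or $x_{kl}\notin J$; in both cases an initial part of $\rrb x_{kl},V_k\rrb$ is unaltered.
\item The times $\tau(y,V_k)$ and $\tau(U,V_k)$ are exchanged. For $V_k\in S$ this holds by construction. For $V_k\notin S$ both are equal to $\tau(B_h,V_k)$.
\end{itemize}

Let $Z\ge0$ be measurable with respect to $\cO_n$ and the traces of the ports other than $y_{ij}$, and let $f\ge0$ be measurable. By Step~2 and the three points above,
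\[
\E[Zf(w_{ij})\one_E]=\E[Zf(w(U))\one_E].
\]
Integrating over $U$ gives
\[
\E\big[Z\mu(I_{ij})f(w_{ij});\,x_{ij}=B_h\big]=\E\big[Z\mu(I_{ij})Q_{ij}(f);\,x_{ij}=B_h\big].
\]
Sum over $h$, and replace $Z$ by $Z/\mu(I_{ij})$, as Step~1 allows. This shows that $w_{ij}$ has law $Q_{ij}$ given $\cO_n$ and all the other traces. Since $Q_{ij}$ is $\cO_n$-measurable, both (ii) and the conditional independence follow. \qed

\subsection{Proof of Corollary~\ref{cor:two} and of \eqref{eq:graph}}\label{sec:cor}

If $\bth=0$, all the branch points of $\cC$ are binary. Then $\cW$ is $\cO_2$-measurable by Theorem~\ref{thm:law}, and so is $[\cT]$ by Theorem~\ref{thm:iff}. If $\bth\neq0$, let $(i,j)$ be the first pair, in a fixed enumeration, for which $i\wedge j$ is a hub. Given $\cO_n$, the trace $w_{ij}$ has an atomless law by Theorem~\ref{thm:law}, and it is a function of $[\cT]$ by Theorem~\ref{thm:iff}. So the conditional law of $[\cT]$ is atomless. In both cases, \eqref{eq:bare} concludes the proof of the corollary.

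To prove \eqref{eq:graph}, colour each point of $\cP^*_t\cap\llb V_i,V_j\rrb$ according to the pruning that cut it. Let $K_t$ be the number of maximal runs of one colour along the arc. Each run lies in a fragment of the other pruning, and no fragment meets two runs.

The fragments along a path of $\Gamma_t$ from $F^1_t(V_i)$ to $F^1_t(V_j)$ have a connected union, which must contain $\llb V_i,V_j\rrb$. So there are at least $K_t$ of them. Conversely, the fragments that contain two consecutive runs share an uncut proper arc, and hence a sample point by Lemma~\ref{lem:free}(i). They are thus adjacent in $\Gamma_t$. It follows that the distance in \eqref{eq:graph} is within $1$ of $K_t$.

Given $\cT$ and the sample, the number of coloured points is Poisson with mean $2\beta t\,d(V_i,V_j)$, and the colours are independent and fair. Chernoff bounds and the Borel--Cantelli lemma give $K_t/t\to\beta\, d(V_i,V_j)$ almost surely along the integers. \qed

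\end{document}
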